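\documentclass[oneside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cdet}{\mathcal{C}_{\mathrm{det}}}
\newcommand{\Bor}{\mathsf{Borel}}
\newcommand{\BS}{\mathsf{BorelStoch}}
\newcommand{\BaM}{\mathsf{BaireMeas}}
\newcommand{\BaS}{\mathsf{BaireStoch}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ite}{\mathrm{if}}

\title{The Universal Property of Probability\\ with Uncountable Products}
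\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rischel characterized the Markov category $\BS$ by a universal property involving a fair coin and countable Kolmogorov products. We extend this to products of size less than $\kappa$, for every uncountable regular cardinal $\kappa$. The initial Markov category consists of Chen's standard $\kappa$-Borel locales and $\kappa$-additive kernels. Infinite extensivity and iterability follow from the other axioms, and the remaining hypothesis on pullbacks can be dropped exactly when $\kappa=\omega_1$. We also disprove Rischel's conjectured universal property for Baire measurable spaces, and prove a corrected one.
\end{abstract}

\tableofcontents

\section{Introduction}

A Markov category \cite{fritz} records how probability kernels compose and how their inputs can be copied or discarded. Its axioms do not mention measures, or even real numbers. One would like to know which further axioms produce these, in the sense that a familiar category of kernels is their initial model.

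For stochastic matrices there is a presentation by generators and relations, due to Fritz \cite{fritz-matrices}. Lorenzin and Zanasi \cite{lz} and Moss and Staton \cite{ms} adjoin infinite products to finite probability, and obtain locally constant kernels. On the deterministic side, Chen \cite{chen} showed that the standard Borel spaces form the initial countably complete Boolean extensive category. Rischel \cite{rischel} added a fair coin, and proved that the category $\BS$ of standard Borel spaces and Markov kernels is the initial countably extensive Boolean coinflip Markov category with countable Kolmogorov products.

Chen's theorem holds for limits of size less than any infinite regular cardinal $\kappa$. The initial category is then $\Bor_\kappa$, the opposite of the category of $\kappa$-presented $\kappa$-complete Boolean algebras. Rischel asks for the probabilistic counterpart \cite[Section 7]{rischel}, and points out that unions of continuum size appear incompatible with Lebesgue measure. In fact there is no conflict, because for large $\kappa$ the Cantor space is not the union of its points in $\Bor_\kappa$. We construct a Markov category $\BS_\kappa$ of $\kappa$-additive kernels on $\Bor_\kappa$. It is equivalent to $\BS$ for $\kappa=\omega_1$, and it receives a faithful functor from $\BS$ for every uncountable $\kappa$. Our first theorem answers the question.

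\begin{theorem}\label{thm:main}
Let $\kappa$ be an uncountable regular cardinal. Then $\BS_\kappa$ is bi-initial among Boolean coinflip Markov categories with $\kappa$-small Kolmogorov products. Every such category is $\kappa$-extensive and iterable.
\end{theorem}

Only finite extensivity is assumed here. Iterability is the axiom of Escard\'o and Simpson \cite{es} which makes infinite convex combinations unique. Whether it follows from the other axioms was left open in \cite[Section 6]{rischel}.

A Boolean Markov category must still satisfy a condition on pullbacks: a kernel which lands in a subobject with probability one factors through that subobject. We say \emph{weakly Boolean} when this is omitted. Let $\BS_\kappa^\circ$ be the subcategory of $\BS_\kappa$ containing all kernels $A\to X$ if there is a deterministic morphism $A\to X$, and none otherwise.

\begin{theorem}\label{thm:weak}
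Let $\kappa$ be an uncountable regular cardinal. Then $\BS_\kappa^\circ$ is bi-initial among weakly Boolean coinflip Markov categories with $\kappa$-small Kolmogorov products. It equals $\BS_\kappa$ if and only if $\kappa=\omega_1$.
\end{theorem}

Thus Rischel's theorem remains true if the inclusion of the deterministic morphisms is not required to preserve infinite coproducts or any pullbacks. This enlarges the class of targets strictly (Remark~\ref{rem:strict}).

Another route beyond countable products is the category $\BaS$ of Fritz and Lorenzin \cite{fl}, whose objects are compact Hausdorff spaces with their Baire $\sigma$-algebras. Rischel conjectured that $\BaM\to\BaS$ is initial among functors of the kind appearing in the next theorem \cite[Section 7]{rischel}. This is false.

\begin{theorem}\label{thm:baire}
There is a Markov functor from $\BaM$ to a coinflip Markov category which preserves countable coproducts, pullbacks along coproduct inclusions and all Kolmogorov products, but does not extend to a Markov functor on $\BaS$, even up to isomorphism.
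\end{theorem}

The statement becomes true when one more class of limits is preserved (Theorem~\ref{thm:repair}). For arbitrary products of standard Borel spaces this extra condition is automatic.

The overall plan of our proof of initiality comes from \cite{rischel}: treat discrete kernels by dyadic expansions, pass to infinite products through finite marginals, and induct over measurable sets. We do not use the main theorem of that paper. The main new ingredients are the construction of Section~\ref{sec:kernels}, and the arguments of Sections~\ref{sec:null} and~\ref{sec:iter}, which extract gluing, a theory of null sets and iterability from Kolmogorov products. We work in ZFC.

\section{Preliminaries}

Throughout, $\kappa$ is an uncountable regular cardinal, and \emph{$\kappa$-small} means of cardinality less than $\kappa$.

We refer to \cite{fritz} for Markov categories. The deterministic subcategory of $\cC$ is $\Cdet$, Markov functors are strong, and $\pair{f,g}=(f\otimes g)\,\mathrm{copy}$ is the independent pairing. A morphism $I\to Y$ also denotes its composite with any deletion $A\to I$. A \emph{Kolmogorov product} \cite{fr} of a family $(X_j)_{j\in J}$ is a limit of its finite tensor products, with deterministic projections, which is preserved by each $Y\otimes-$. It is a product in $\Cdet$, and a morphism into it is a compatible family of finite marginals. In particular there are infinite independent pairings $\pair{f_j}_j$ and powers $f^J$.

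\subsection*{Coinflips}

The following notions are from \cite[Sections 3 and 4]{rischel}. A Markov category is \emph{distributive} if $\Cdet$ has finite coproducts, which remain coproducts in $\cC$ and are preserved by each $A\otimes-$. Write $2=I+I$, with points $0,1$. A \emph{coinflip} is a morphism $c:I\to2$ with $\neg c=c$, and a \emph{coinflip Markov category} will always mean a distributive one with a coinflip. (The interchange axiom of \cite{rischel} says that $c\otimes c$ is symmetric, which is automatic.) A coinflip is unique, since $\mathrm{xor}\,(c\otimes c')$ equals both $c$ and $c'$.

Let $\ite:2\otimes Y\otimes Y\to Y$ send $(1,y,y')$ to $y$ and $(0,y,y')$ to $y'$. For $f,g:A\to Y$ put $m(f,g)=\ite\pair{c,f,g}$. Equivalently, $m(f,g)$ is $A\otimes c:A\to A+A$ followed by the copairing of $f$ and $g$. Each homset is then a \emph{midpoint algebra}:
\begin{gather*}
m(f,f)=f,\qquad m(f,g)=m(g,f),\\
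m(m(f,g),m(h,k))=m(m(f,h),m(g,k)).
\end{gather*}
Composition and pairing preserve $m$ in each variable.

\subsection*{Boolean categories}

By a \emph{Boolean category} we mean an extensive category with finite products in which every monomorphism is a coproduct inclusion. It has finite limits, and each subobject $U\subseteq X$ has an indicator $\chi_U:X\to2$. Suppose it has $\kappa$-small products. By \cite[Section 2]{chen} it is then $\kappa$-extensive, its subobject lattices are $\kappa$-complete Boolean algebras with pullback-stable operations, and each $\kappa$-small partition of an object is a coproduct decomposition. So maps can be defined by $\kappa$-small case distinctions, and we describe them using elements.

An object $X$ of $\Bor_\kappa$, called a \emph{standard $\kappa$-Borel locale}, is given by a Boolean algebra $\Sigma X$ with $\kappa$-small joins, presented as such by fewer than $\kappa$ generators and relations. A map $A\to X$ is a \emph{$\kappa$-homomorphism} $\Sigma X\to\Sigma A$, that is, a homomorphism preserving $\kappa$-small joins.

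\begin{theorem}[{Chen \cite[Theorem 1.2]{chen}}]\label{thm:chen}
$\Bor_\kappa$ is bi-initial in the 2-category of Boolean categories with $\kappa$-small products, functors preserving $\kappa$-small limits and finite coproducts, and natural transformations. Moreover $\Bor_{\omega_1}$ is equivalent to the category $\Bor$ of standard Borel spaces, with $\Sigma X$ the Borel $\sigma$-algebra.
\end{theorem}

We also use the following facts from \cite{chen}. The functors in this theorem preserve $\kappa$-small coproducts. The subobjects of $X\in\Bor_\kappa$ are the elements $b\in\Sigma X$, and the algebra of such a subobject is the principal ideal below $b$. Coproducts correspond to products of algebras. The algebra $\Sigma(2^J)$ is free on the $\kappa$-small set $J$, and every object is a subobject of some $2^J$.

\begin{definition}
A distributive Markov category $\cC$ is \emph{weakly Boolean} if $\Cdet$ is Boolean. As in \cite{rischel}, it is \emph{extensive} if $\Cdet$ is extensive and $\Cdet\to\cC$ preserves pullbacks along coproduct inclusions, and \emph{Boolean} if it is both extensive and weakly Boolean. It is \emph{$\kappa$-extensive} if it is extensive, $\Cdet$ is $\kappa$-extensive, and $\Cdet\to\cC$ preserves $\kappa$-small coproducts.
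\end{definition}

The 1-cells in Theorems~\ref{thm:main} and~\ref{thm:weak} are the Markov functors whose deterministic parts preserve $\kappa$-small limits and finite coproducts. Between the categories considered in \cite{rischel}, these are the functors considered there. The 2-cells are the natural transformations with deterministic components.

\section{Kernels between $\kappa$-Borel locales}\label{sec:kernels}

An object of $\Bor_\kappa$ may have no points, so we describe a kernel by its action on functions. For Boolean $\sigma$-algebras this viewpoint is developed in \cite{fl}.

Let $LX$ be the algebra of continuous real functions on the Stone space of $\Sigma X$. We identify the elements of $\Sigma X$ with the indicators of clopen sets. Their linear span is uniformly dense. A $\kappa$-small join of clopen sets is the closure of their union, and each set $\{f>t\}$ is a countable union of clopen sets. So for a bounded nonempty $\kappa$-small family $(f_s)$, the closure $U_t$ of $\bigcup_s\{f_s>t\}$ is clopen, and
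\[
x\longmapsto\sup\{t: x\in U_t\}
\]
is the supremum of the family in $LX$. In particular $\Sigma X\to LX$ preserves $\kappa$-small joins. The same formula applies to the algebra $\bar LX$ built from the completion of $\Sigma X$. It shows that $\bar LX$ is Dedekind complete, and that $LX\subseteq\bar LX$ is closed under bounded $\kappa$-small suprema and infima.

\begin{definition}
A \emph{kernel} $\phi:A\to X$ is a nonnegative, finitely additive function $\phi^*:\Sigma X\to LA$ with $\phi^*(\top)=1$, which takes $\kappa$-small directed joins to suprema.
\end{definition}

Such a function extends uniquely to a positive linear operator $LX\to LA$. This operator preserves bounded $\kappa$-small directed suprema. Indeed, suppose $1\geq f_s\downarrow0$, fix $\varepsilon>0$, and let $b_s$ be the closure of $\{f_s>\varepsilon\}$. Then $\varepsilon b_s\leq f_s\leq\varepsilon+b_s$, so $b_s\downarrow\bot$ and $\inf_s\phi^*f_s\leq\varepsilon$. Hence kernels can be composed as operators. We call the resulting category $\BS_\kappa$; it contains $\Bor_\kappa$. A kernel factors through a subobject $U$ if and only if $\phi^*(U)=1$, and it then does so uniquely.

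When $\kappa=\omega_1$, the space $LX$ is that of bounded Borel functions on $X$, where countable suprema are pointwise. So $\BS_{\omega_1}\simeq\BS$.

We will use a monotone class principle. Suppose a subalgebra $R$ generates a $\kappa$-complete Boolean algebra $B$, and let $N$ be the least subset containing $R$ and closed under $\kappa$-small directed joins and codirected meets. Then $N=B$. Indeed, the sets $\{b':\neg b'\in N\}$ and $\{b':b\wedge b'\in N\}$ have these closure properties. Taking first $b\in R$ and then $b\in N$ shows that $N$ is a subalgebra, and any $\kappa$-small join is a $\kappa$-small directed join of finite ones.

The next lemma is our Kolmogorov extension theorem. Its countable case belongs to the theory of Stone-algebra-valued measures \cite{wright}.

\begin{lemma}\label{lem:extension}
Let $R\subseteq\Sigma(2^J)$ be the free Boolean algebra on $J$. Every nonnegative, finitely additive $\mu:R\to LA$ with $\mu(\top)=1$ extends uniquely to a kernel $A\to2^J$.
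\end{lemma}

\begin{proof}
Uniqueness follows from the monotone class principle. For existence, regard $\mu$ as a positive operator from the vector lattice of $R$-simple functions to $\bar LA$. We use two classical facts \cite[Chapter 1]{ab}. By the Riesz--Kantorovich theorem, the order bounded operators between these spaces form a Dedekind complete vector lattice, in which directed suprema are computed pointwise on positive arguments. In any Dedekind complete vector lattice, the components $\{\nu:\nu\wedge(\mu-\nu)=0\}$ of a positive element form a complete Boolean algebra $\mathfrak M$, with the inherited suprema and infima.

For $r\in R$ put $\mu_r=\mu(r\cdot-)$. This is additive in $r$, and $\mu_\top=\mu$. If $r,r'$ are disjoint, a positive operator below $\mu_r$ and $\mu_{r'}$ vanishes on $\neg r$ and on $\neg r'$, hence is zero. So $r\mapsto\mu_r$ is a Boolean homomorphism $R\to\mathfrak M$. By freeness it extends to a $\kappa$-homomorphism $h:\Sigma(2^J)\to\mathfrak M$. The function $\phi^*(b)=h(b)(1)$ extends $\mu$, is nonnegative and finitely additive, and preserves $\kappa$-small directed joins. Its values lie in $LA$, by the monotone class principle.
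\end{proof}

\begin{proposition}\label{prop:model}
$\BS_\kappa$ is a Boolean coinflip Markov category with $\kappa$-small Kolmogorov products, and $\BS_\kappa^\circ$ is a weakly Boolean one. Both have deterministic subcategory $\Bor_\kappa$.
\end{proposition}

\begin{proof}
By the monotone class principle, a kernel into a product is determined by its values on rectangles involving finitely many factors. Write $f\otimes g=\pi_1^*f\cdot\pi_2^*g$. Given $\phi:A\to X$ and $\psi:A\to Y$, we claim that there is a kernel $\theta:A\to X\times Y$ with
\begin{equation}\label{eq:pair}
\theta^*(f\otimes g)=\phi^*f\cdot\psi^*g .
\end{equation}
Embed $X\subseteq2^J$ and $Y\subseteq2^K$. The formula defines a finitely additive function on the free Boolean algebra on $J\sqcup K$, which extends to a kernel into $2^J\times2^K$ by Lemma~\ref{lem:extension}. The monotone class principle, applied in each variable in turn, gives \eqref{eq:pair} for all indicators. In particular $\theta$ factors through $X\times Y$. Linearity and continuity give \eqref{eq:pair} in general.

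Put $\pair{\phi,\psi}=\theta$ and $\phi\otimes\psi=\pair{\phi\pi_1,\psi\pi_2}$, so that $(\phi\otimes\psi)^*(f\otimes g)=\phi^*f\otimes\psi^*g$. Evaluating on rectangles shows that $\otimes$ is a functor, and that the structural isomorphisms of $\Bor_\kappa$ are natural for all kernels. The object $1$ is terminal, so the diagonals give a Markov category. A kernel is deterministic exactly when $\phi^*(b\wedge b')=\phi^*b\cdot\phi^*b'$ for all $b,b'$. This says that $\phi^*$ is a $\kappa$-homomorphism into the idempotents of $LA$, which form $\Sigma A$.

Let $X_s\subseteq2^{J_s}$ be a $\kappa$-small family. A compatible family of kernels into its finite products defines a finitely additive function on the free Boolean algebra on $\bigsqcup_sJ_s$. Its extension has the given marginals, by uniqueness in Lemma~\ref{lem:extension}. It takes the value $1$ on each finite meet of the preimages of the $X_s$, hence on their meet $\prod_sX_s$. So $\prod_sX_s$ is the limit of the finite products. Adding one more factor shows that tensoring preserves this limit.

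Since $L(A+A')=LA\times LA'$, finite coproducts in $\Bor_\kappa$ are coproducts of kernels, and distributivity is inherited. For a map $f:X\to Y+Y'$, the kernel $f\phi$ factors through $Y$ exactly when $\phi^*(f^{-1}Y)=1$. This gives the required pullbacks. The uniform distribution on $2$ is a coinflip.

Finally, $\BS_\kappa^\circ$ contains all maps and the coinflip. It is closed under composition, tensor products and copairing, and under passing from finite marginals to a product, because $\Bor_\kappa$ has the corresponding operations.
\end{proof}

In $\BS_\kappa$ we have $m(\phi,\psi)=\frac12(\phi+\psi)$. A sum $\sum_{n\geq1}2^{-n}\phi_n$ of kernels converges in norm to a kernel, and composition and pairing preserve such sums in each variable.

\begin{remark}
Lebesgue measure is the kernel $\lambda=c^\omega:1\to2^\omega$. If $\kappa>2^{\aleph_0}$, the join of all the points of $2^\omega$ has measure zero, and its complement is an object of measure one with no points. Simpson's locale of random sequences \cite{simpson} displays the same phenomenon.
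\end{remark}

\section{Coproducts and null subobjects}\label{sec:null}

We now turn to the possible targets. It is convenient to let the deterministic maps come from an auxiliary category.

\begin{definition}
A \emph{$\kappa$-base} for a coinflip Markov category $\cC$ is a Markov functor $i:\cB\to\cC$, where $\cB$ is a Boolean category with $\kappa$-small products, which preserves finite coproducts and takes $\kappa$-small products to Kolmogorov products.
\end{definition}

If $\cC$ is weakly Boolean with $\kappa$-small Kolmogorov products, then $\Cdet\to\cC$ is a $\kappa$-base. In this section and the next we fix a $\kappa$-base and omit $i$ from the notation. \emph{Maps} and \emph{subobjects} belong to $\cB$, while \emph{morphisms} belong to $\cC$. All codomains are objects of $\cB$. Theorem~\ref{thm:chen} for $\omega_1$ lets us use Borel subsets of $2^\omega$ inside $\cB$.

\begin{lemma}\label{lem:monic}
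The inclusion $e:U\to X$ of a subobject is monic in $\cC$.
\end{lemma}

\begin{proof}
Write $X=U+V$, and suppose $ef=eg$ with $f,g:A\to U$. Let $r:A\otimes X\to U$ be $\pi_U$ on $A\otimes U$ and $f\pi_A$ on $A\otimes V$. Then $r\pair{1,eh}=h$ for every $h:A\to U$, so $f=g$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $(A_s)_{s\in S}$ be a $\kappa$-small partition of $A\in\cB$.
\begin{enumerate}
\item A morphism $A\to Y$ is determined by its restrictions to the $A_s$.
\item If there is a map $1\to Y$, or if $\cC$ is extensive, every family of morphisms $f_s:A_s\to Y$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=Y+\{*\}$, with inclusion $e:Y\to Z$. Let $d:A\times Y\to Z^S$ be the map whose $s$th coordinate at $(a,y)$ is $y$ if $a\in A_s$, and $*$ otherwise. Let $v:A\times Z^S\to Z$ select the $s$th coordinate over $A_s$.

For $f:A\to Y$ put $\tilde f=d\pair{1,f}$. Since $v\pair{\pi_A,d}=e\pi_Y$, we have $v\pair{1,\tilde f}=ef$. So $\tilde f$ determines $f$, by Lemma~\ref{lem:monic}. Consider the marginal of $\tilde f$ on a finite $T\subseteq S$. On $A_s$ with $s\in T$ it depends only on $f|_{A_s}$, and on the complement of these finitely many pieces it is constantly $*$. As $i$ preserves finite coproducts, the restrictions of $f$ determine all finite marginals of $\tilde f$. This proves (1).

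For (2), let $g_s:A\to Z$ be $ef_s$ on $A_s$ and $*$ elsewhere. Then $h=v\pair{1,\pair{g_s}_s}$ restricts to $ef_s$ on $A_s$. If $Y$ has a point, compose $h$ with a retraction of $e$. In general $\chi_Yh=1$ by (1), so if $\cC$ is extensive, $h$ factors through the pullback $Y$ of $1:I\to2$ along $\chi_Y$.
\end{proof}

\begin{corollary}\label{cor:ext}
A Boolean coinflip Markov category with $\kappa$-small Kolmogorov products is $\kappa$-extensive.
\end{corollary}

Given $p:A\to X$, call a subobject $U\subseteq X$ \emph{$p$-null} if $\chi_Up=0$. Without extensivity, $p$ need not factor through the complement of $U$. Nevertheless $U$ can be ignored. The first step is an argument in the style of the Eilenberg swindle.

\begin{lemma}\label{lem:swindle}
Let $q:A\to Y+\{*\}$. If $Y$ is $q$-null, then $q=*$.
\end{lemma}

\begin{proof}
Put $Z=Y+\{*\}$. The morphism $q^\omega:A\to Z^\omega$ is invariant under every permutation of the coordinates, as its finite marginals show. For a sequence $t=(t_n)$ of points of Cantor space, define $\pair{u,v_t}:Z^\omega\to Z\times2^\omega$ by
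\[
z\longmapsto
\begin{cases}
(z_n,t_n)&\text{if $n$ is the only index with }z_n\in Y,\\
(*,0^\omega)&\text{if there is no such unique index.}
\end{cases}
\]
Let $t$ and $t'$ enumerate disjoint dense sets. For each $k$, the truncations of $(t_n)$ and of $(t'_n)$ to $k$ bits both take every value infinitely often, so they differ by a permutation of the indices. Hence $\pair{u,v_t}q^\omega$ and $\pair{u,v_{t'}}q^\omega$ have the same marginal on each $Z\times2^k$, and are equal. Let $h(z,x)$ be $z$ if $x\in\{t_n:n<\omega\}$, and $*$ otherwise. Then $h\pair{u,v_t}=u$ and $h\pair{u,v_{t'}}=*$. Therefore $uq^\omega=*$.

Splitting off the first coordinate gives $uq^\omega=w\pair{q,1_A}$, where
\[
w=u\circ(Z\otimes q^\omega):Z\otimes A\to Z .
\]
On the summand $\{*\}\otimes A$ we have $w=uq^\omega=*$. When the first coordinate is in $Y$, the map $u$ depends on the other coordinates only through their indicators $\chi_Y$, and $(\chi_Yq)^\omega=0^\omega$. So on $Y\otimes A$ the morphism $w$ is the projection to $Y$. Thus $w=\pi_Z$, and $q=uq^\omega=*$.
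\end{proof}

\begin{proposition}\label{prop:null}
Let $p:A\to X$.
\begin{enumerate}
\item If two maps $f,g:X\to Y$ agree outside a $p$-null subobject, then $fp=gp$.
\item The $p$-null subobjects are closed under subobjects and $\kappa$-small joins.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $X=U+V$, where $U$ is null and $f=g$ on $V$. Put $P=\pair{p,p}$. Let $\sigma$ be the symmetry of $X\times X$, and let $\sigma'$ be $\sigma$ on $V\times V$ and the identity elsewhere. Commutativity of $m$ gives $\sigma'm(1,\sigma)=m(1,\sigma)$, as one checks on $V\times V$ and on its complement. Since $m(1,\sigma)P=m(P,P)=P$, it follows that $\sigma'P=P$.

Suppose a map $h:X\times X\to Y$ equals $f\pi_2$ on $V\times X$. Then $h$ factors through $k\times1$, where $k:X\to U+\{*\}$ collapses $V$. Lemma~\ref{lem:swindle} gives $kp=*$, and so $hP=fp$. Symmetrically, if $h$ equals $g\pi_1$ on $X\times V$, then $hP=gp$.

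Now let $h$ be $f\pi_2$ on $X\times U$ and $g\pi_1$ on $X\times V$. Then $h\sigma'$ equals $f\pi_2$ on $V\times X$. Hence $gp=hP=h\sigma'P=fp$.

(2) Let $U$ be null. If $U'\subseteq U$, then $\chi_{U'}$ agrees with $0$ outside $U$. For any $U'$, the maps $\chi_{U\vee U'}$ and $\chi_{U'}$ agree outside $U$. So (1) gives closure under subobjects and finite joins. If $(U_s)_{s\in S}$ is a $\kappa$-small null family, it follows from (1) that every finite marginal of $\pair{\chi_{U_s}}_s\,p:A\to2^S$ is constantly zero. Hence so is this morphism. Compose it with the disjunction $2^S\to2$.
\end{proof}

We say that a condition holds \emph{$p$-almost surely} if it fails on a $p$-null subobject. By definition, this can be checked on any marginal of $p$ containing the variables which occur in the condition.

\section{Midpoint algebras and iterability}\label{sec:iter}

A midpoint algebra is \emph{iterable} if for every sequence $(a_n)_{n\geq1}$ there is exactly one sequence $(b_n)_{n\geq1}$ with
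\begin{equation}\label{eq:iter}
b_n=m(a_n,b_{n+1})\qquad(n\geq1).
\end{equation}
This is an equivalent form of the definition in \cite{es}. We write $M_n\,a_n=M(a_1,a_2,\dots)$ for $b_1$. Homomorphisms between iterable algebras preserve $M$. A coinflip Markov category is \emph{iterable} if all its homsets are; this is called external iterability in \cite{rischel}.

The following lemma is Rischel's application \cite[Section 6]{rischel} of the zero--one law of \cite{fr}, arranged so as not to use pullbacks.

\begin{lemma}\label{lem:zero}
The point $0^\omega\in2^\omega$ is $c^\omega$-null.
\end{lemma}

\begin{proof}
Let $e_0,e_1:2^\omega\to2$ be the indicators of the sequences which are eventually $0$ and eventually $1$. By symmetry of $c$ we have $e_0c^\omega=e_1c^\omega=:q$. Since $e_0$ ignores any finite prefix, the morphisms $\pair{1,e_0}c^\omega$ and $c^\omega\otimes q$ have the same finite marginals, and so are equal. Apply $e_0$ to the first factor and take the conjunction, to get $q=\wedge(q\otimes q)$. Doing the same with $e_1$ gives $0=\wedge(q\otimes q)$. Hence $q=0$, and Proposition~\ref{prop:null}(2) applies.
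\end{proof}

\begin{theorem}\label{thm:iter}
For all $A\in\cC$ and $Y\in\cB$, the midpoint algebra $\cC(A,Y)$ is iterable.
\end{theorem}

\begin{proof}
Index sequences from $1$. Let $s:2^\omega\times Y^\omega\to Y$ send $(x,y)$ to $y_n$, where $n$ is least with $x_n=1$, and to $y_1$ if $x=0^\omega$. Put
\[
M(a_1,a_2,\dots)=s\pair{c^\omega,\pair{a_n}_n}.
\]
For $x\neq0^\omega$ we have $s(x,y)=\ite(x_1,y_1,s(x',y'))$, where the primes denote shifts. By Lemma~\ref{lem:zero} and Proposition~\ref{prop:null}, $M(a_1,a_2,\dots)=m(a_1,M(a_2,\dots))$. So \eqref{eq:iter} has a solution.

Let $(b_n)$ be any solution. Define $p_n:A\to2^n\times Y^n\times Y^{n+1}$ as follows. Sample independently $x_k$ from $c$ and $y_k$ from $a_k$ for $k\leq n$, and $z_{n+1}$ from $b_{n+1}$. Then compute
\begin{equation}\label{eq:z}
z_k=\ite(x_k,y_k,z_{k+1})
\end{equation}
for $k=n,\dots,1$. The equation $b_{n+1}=m(a_{n+1},b_{n+2})$ shows that deleting $x_{n+1},y_{n+1},z_{n+2}$ from $p_{n+1}$ gives $p_n$. So the $p_n$ are the marginals of a morphism $p:A\to2^\omega\times Y^\omega\times Y^\omega$.

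Its $z_1$-marginal is $b_1$, and its $(x,y)$-marginal is $\pair{c^\omega,\pair{a_n}_n}$. The condition $x\neq0^\omega$ and each of the equations \eqref{eq:z} hold $p$-almost surely. Together they imply $z_1=s(x,y)$. Proposition~\ref{prop:null} now gives $b_1=M(a_1,a_2,\dots)$, and shifting gives uniqueness of every $b_n$.
\end{proof}

\section{The interpretation of discrete kernels}\label{sec:discrete}

Fix a $\kappa$-base $i:\Bor_\kappa\to\cC$. We start to extend $i$ to kernels. Let $D,D'$ be nonempty $\kappa$-small sets, regarded as coproducts of copies of $1$. A kernel $\phi:A\to D$ is determined by the functions $\phi(d)=\phi^*(\{d\})$, whose finite sums have supremum $1$.

A measure on $D$ is \emph{dyadic} if it has finite support and dyadic rational weights. A kernel $A\to D$ is \emph{simple} if $A$ has a $\kappa$-small partition on each piece of which the kernel is a constant dyadic distribution. Every map $A\to D$ is simple.

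\begin{lemma}\label{lem:simple}
To each simple kernel $\phi:A\to D$ one can assign a morphism $\sem\phi:A\to D$ of $\cC$, so that $\sem f=f$ for maps $f$, and
\begin{equation}\label{eq:laws}
\sem{g\phi}=g\sem\phi,\qquad
\sem{m(\phi,\psi)}=m(\sem\phi,\sem\psi),\qquad
\sem{\pair{\phi,\psi}}=\pair{\sem\phi,\sem\psi}
\end{equation}
for all functions $g:D\to D'$ and all simple $\phi,\psi$ of the appropriate types.
\end{lemma}

\begin{proof}
The morphism $c^n$ is invariant under all permutations of the set $2^n$. Indeed, these are generated by the transpositions of adjacent vertices of the cube. Such a transposition negates one coordinate, say the last, for one value of the others. It therefore fixes $2^{n-1}\otimes c$, as one checks on each summand of $2^{n-1}$.

A dyadic distribution $\nu$ is the image of the uniform distribution under some $h:2^n\to D$. Put $\sem\nu=hc^n$. Adding unused coordinates does not change this, and two choices of $h$ with the same $n$ differ by a permutation of $2^n$. So $\sem\nu$ is well defined. If $h,h'$ represent $\nu,\nu'$ with the same $n$, then $gh$, $(x_0,x)\mapsto\ite(x_0,hx,h'x)$ and $h\times h'$ represent $g\nu$, $m(\nu,\nu')$ and $\nu\otimes\nu'$. This proves \eqref{eq:laws} for distributions.

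For a simple kernel, glue these morphisms using Lemma~\ref{lem:glue}(2). Independence of the partition, and the stated identities, follow from Lemma~\ref{lem:glue}(1) by passing to common refinements.
\end{proof}

An \emph{expansion} of $\phi$ is a sequence of simple kernels with $\phi=\sum_{n\geq1}2^{-n}\phi_n$.

\begin{lemma}\label{lem:expansion}
Every kernel $\phi:A\to D$ has an expansion.
\end{lemma}

\begin{proof}
It suffices to find a simple $\phi_1\leq2\phi$, since we can then repeat the construction with the kernel $2\phi-\phi_1$. For each dyadic distribution $\nu$, let $O_\nu$ be the set of points $x$ of the Stone space of $\Sigma A$ such that $\nu(d)<2\phi(d)(x)$ for all $d$ in the support of $\nu$. Its closure $A_\nu$ is clopen, and $\nu\leq2\phi$ on $A_\nu$.

If some finite sum of the $\phi(d)(x)$ exceeds $\frac12$, then $x$ lies in some $O_\nu$. Such points are dense, since the finite sums have supremum $1$ in $LA$. Hence $\bigvee_\nu A_\nu=\top$. There are fewer than $\kappa$ dyadic distributions. Well-order them, and let $\phi_1$ be $\nu$ on $A_\nu\setminus\bigvee_{\nu'<\nu}A_{\nu'}$.
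\end{proof}

With iterability available, two expansions can be compared by looking at just two terms at a time.

\begin{proposition}\label{prop:discrete}
The morphism $\sem\phi=M_n\sem{\phi_n}$ does not depend on the expansion of $\phi:A\to D$. This assignment extends that of Lemma~\ref{lem:simple} and satisfies \eqref{eq:laws}. For arbitrary kernels $\theta_n:A\to D$ we have
\begin{equation}\label{eq:sum}
\textstyle\sem{\sum_n2^{-n}\theta_n}=M_n\sem{\theta_n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $(\phi_n)$ and $(\psi_n)$ be expansions of $\phi$, and put
\[
\alpha=\tfrac12\phi_1+\tfrac14\phi_2,\qquad\beta=\tfrac12\psi_1+\tfrac14\psi_2 .
\]
On each nonzero piece of a common partition, $\alpha$ and $\beta$ are constant dyadic measures of mass $\frac34$. Both are dominated by $\phi$, so their maximum has mass at most $1$, and their minimum has mass at least $\frac12$. Choose a simple kernel $\gamma$ with $\frac12\gamma\leq\alpha,\beta$. Then $\phi'=4\alpha-2\gamma$ and $\psi'=4\beta-2\gamma$ are simple kernels.

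For every morphism $w:A\to D$ of $\cC$ we have
\[
m(\sem{\phi_1},m(\sem{\phi_2},w))=m(\sem\gamma,m(\sem{\phi'},w)).
\]
To see this, first replace $D$ by $D+\{*\}$ and $w$ by $*$, so that Lemma~\ref{lem:simple} applies. Then apply the midpoint homomorphism $h\mapsto r\pair{1,h}$, where $r:A\otimes(D+\{*\})\to D$ is the copairing of $\pi_D$ and $w$. Taking $w=M(\sem{\phi_3},\sem{\phi_4},\dots)$ gives
\[
M_n\sem{\phi_n}=m\bigl(\sem\gamma,M(\sem{\phi'},\sem{\phi_3},\sem{\phi_4},\dots)\bigr),
\]
and the same holds with $\psi$ in place of $\phi$. The sequences $(\phi',\phi_3,\dots)$ and $(\psi',\psi_3,\dots)$ are again expansions of one kernel, namely $2\phi-\gamma$. Repeating this step exhibits $M_n\sem{\phi_n}$ and $M_n\sem{\psi_n}$ as the first terms of two solutions of a single system $b_k=m(\sem{\gamma_k},b_{k+1})$. They are equal by Theorem~\ref{thm:iter}.

A simple kernel has a constant expansion, so the two definitions of $\sem\phi$ agree. The first law in \eqref{eq:laws} holds because composition with $g$ preserves $M$. The midpoint of two solutions of systems \eqref{eq:iter} solves the midpoint system, so $m(M_na_n,M_na'_n)=M_n\,m(a_n,a'_n)$. This gives the second law. Applying it to the normalized tails of $\sum_n2^{-n}\theta_n$ gives \eqref{eq:sum}. Finally, both sides of the third law turn such sums into $M$ in each variable, so it follows from the simple case.
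\end{proof}

\section{The universal property of $\BS_\kappa$}

We keep the $\kappa$-base $i:\Bor_\kappa\to\cC$. Three steps remain.
\begin{enumerate}
\item Interpret kernels into products of sets, compatibly with all maps $2^J\to2^K$.
\item Deduce compatibility with all kernels $2^J\to2^K$.
\item Pass to subobjects of the $2^J$. Only this step can require extensivity of $\cC$.
\end{enumerate}

Let $P=\prod_jD_j$ be a $\kappa$-small product of nonempty $\kappa$-small sets. For a kernel $\phi:A\to P$, let $\sem\phi$ be the morphism whose finite marginals are the $\sem{\pi_T\phi}$. These are compatible by \eqref{eq:laws}. Inspecting finite marginals shows that $\sem-$ fixes maps and preserves pairings, and that $\sem\lambda=c^\omega$. It also shows that $\sem{f\phi}=f\sem\phi$ whenever $f$ is \emph{finitary}, meaning that each coordinate of $f$ is a function of finitely many coordinates.

\begin{lemma}\label{lem:maps}
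For every kernel $\phi:A\to2^J$ and map $f:2^J\to2^K$ we have $\sem{f\phi}=f\sem\phi$.
\end{lemma}

\begin{proof}
Call $b\in\Sigma(2^J)$ \emph{good} if the equation $z=\chi_b(x)$ holds almost surely under $\sem{\pair{1,\chi_b}\phi}:A\to2^J\times2$. We show that every $b$ is good. The generators are good because their indicators are finitary. Complements of good elements are good, because $(x,z)\mapsto(x,\neg z)$ is finitary.

Let $b=\bigvee_{s\in S}b_s$ be a $\kappa$-small join of good elements. Well-order $S$, and let $\tau:2^J\to S+\{*\}$ send $x$ to the least $s$ with $x\in b_s$, or to $*$ if there is none. Consider
\[
\psi=\pair{1,\pair{\chi_{b_s}}_s,\chi_b,\tau}\,\phi:
A\longrightarrow2^J\times2^S\times2\times(S+\{*\}),
\]
with coordinates $(x,(z_s),z,t)$. The set $S+\{*\}$ counts as a single factor. Each of the conditions
\[
z_s\leq z,\qquad t=s\Rightarrow z_s=1,\qquad t=*\Rightarrow z=0
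\]
holds $\sem\psi$-almost surely. Indeed, the indicator $\chi$ of its failure is finitary, so $\chi\sem\psi=\sem{\chi\psi}=0$. Each condition $z_s=\chi_{b_s}(x)$ also holds almost surely, since $b_s$ is good. These conditions form a $\kappa$-small family. Together they imply $z=\chi_b(x)$, by cases on $t$. So $b$ is good by Proposition~\ref{prop:null}(2), and it follows that all elements are good.

Put $p=\sem{\pair{1,f}\phi}$, with coordinates $(x,y)$. Each equation $y_k=f_k(x)$ holds $p$-almost surely. By Proposition~\ref{prop:null}, $\sem{f\phi}=\pi_2p=f\pi_1p=f\sem\phi$.
\end{proof}

\begin{lemma}\label{lem:comp}
For kernels $\phi:A\to2^J$ and $\psi:2^J\to2^K$ we have $\sem{\psi\phi}=\sem\psi\sem\phi$.
\end{lemma}

\begin{proof}
By taking marginals we may assume that $K$ is finite. By Lemma~\ref{lem:expansion} and \eqref{eq:sum} we may assume that $\psi$ is simple. Represent $\psi$ on each piece of its partition by a function of finitely many bits. These assemble to a map $g:2^J\times2^\omega\to2^K$ with $\psi=g(1\otimes\lambda)$, and Lemma~\ref{lem:glue}(1) gives $\sem\psi=g(1\otimes c^\omega)$. By preservation of pairings and Lemma~\ref{lem:maps},
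\[
\sem\psi\sem\phi=g\pair{\sem\phi,c^\omega}=g\sem{\pair{\phi,\lambda}}
=\sem{g\pair{\phi,\lambda}}=\sem{\psi\phi}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:relative}
Every $\kappa$-base $i:\Bor_\kappa\to\cC$ extends uniquely to a Markov functor on $\BS_\kappa^\circ$. If $\cC$ is extensive, it extends uniquely to a Markov functor on $\BS_\kappa$.
\end{theorem}

\begin{proof}
Choose an embedding $e_X:X\to2^{J}$ for each object $X$. Given a kernel $\phi:A\to X$, put $p=\sem{e_X\phi}$. The complement of $X$ is $p$-null, by Lemma~\ref{lem:maps}. We claim that in both cases of the theorem, $p=e_XF(\phi)$ for some morphism $F(\phi)$. It is then unique by Lemma~\ref{lem:monic}.

If $\cC$ is extensive, this is the pullback property of $X$. Otherwise we are given a map $d:A\to X$. Let $r:A\times2^J\to X$ send $(a,x)$ to $x$ if $x\in X$, and to $d(a)$ if not. Then $e_Xr$ and $\pi_2$ agree $\pair{1,p}$-almost surely. So $F(\phi)=r\pair{1,p}$ works, by Proposition~\ref{prop:null}.

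Clearly $F$ extends $i$. Any kernel $\theta:X\to2^K$ can be written as $\theta'e_X$, by taking $\theta'$ constant outside $X$. Lemma~\ref{lem:comp} then gives
\begin{equation}\label{eq:char}
\sem\theta F(\phi)=\sem{\theta'}e_XF(\phi)=\sem{\theta'}\sem{e_X\phi}=\sem{\theta\phi}.
\end{equation}
For $\psi:X\to Y$, take $\theta=e_Y\psi$ and cancel $e_Y$ to obtain $F(\psi)F(\phi)=F(\psi\phi)$. For $\psi:A\to Y$, apply \eqref{eq:char} to the kernel $\pair{\phi,\psi}$ and the map $e_X\times e_Y$. Cancelling this map gives $F\pair{\phi,\psi}=\pair{F\phi,F\psi}$. Hence $F$ preserves tensor products of kernels, and is a Markov functor.

Let $G$ be any Markov functor extending $i$. It preserves the coinflip, which is unique, and therefore it preserves $m$. So $G$ agrees with $\sem-$ on dyadic distributions. It agrees on simple kernels by Lemma~\ref{lem:glue}, on kernels into sets by Theorem~\ref{thm:iter} and Lemma~\ref{lem:expansion}, and on kernels into $2^J$ by taking marginals. Thus $e_XG(\phi)=e_XF(\phi)$, and $G=F$.
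\end{proof}

It remains to decide when the two categories differ. We use the standard set-theoretic device of coding a sequence by a pattern of stationary sets.

\begin{proposition}\label{prop:threshold}
If $\kappa\geq\omega_2$, there are objects $A,X\in\Bor_\kappa$ with a kernel $A\to X$ but no map $A\to X$.
\end{proposition}

\begin{proof}
Fix pairwise disjoint stationary sets $S_{\alpha,n,j}\subseteq\omega_1$, for $\alpha<\omega_1$, $n<\omega$ and $j\in\{0,1\}$. Let $A\subseteq(2^\omega)^{\omega_1}\times2^{\omega_1}$ be the subobject of pairs $(f,C)$ defined by the conditions
\begin{quote}
$C$ is closed and unbounded in $\omega_1$, and $f(\alpha)(n)=j$ whenever $C$ meets $S_{\alpha,n,j}$.
\end{quote}
These are Boolean expressions in the coordinates, with joins and meets of size at most $\omega_1$. Let $X\subseteq A\times2^\omega$ be the subobject of triples $(f,C,r)$ with $r\neq f(\alpha)$ for all $\alpha$. Under the kernel $1_A\otimes\lambda$, the first $n$ bits of $r$ and $f(\alpha)$ agree with probability $2^{-n}$. So each subobject $\{r=f(\alpha)\}$ is null, their join is null, and the kernel factors through $X$.

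Let $\mathbb B$ be the complete Boolean algebra of the following two-step forcing. First add a surjection $g:\omega_1\to2^\omega$ with countable conditions. This adds no reals and preserves stationary subsets of $\omega_1$. Then add a closed unbounded set $C$ inside $S=\bigcup_{\alpha,n}S_{\alpha,n,g(\alpha)(n)}$, with closed bounded subsets of $S$ as conditions. This adds no reals, preserves $\omega_1$, and keeps the stationary subsets of $S$ stationary (see \cite{bhk} and \cite[Chapter 23]{jech}).

In the extension, $(g,C)$ satisfies the conditions defining $A$. The Boolean values of its coordinates therefore define a $\kappa$-homomorphism $\Sigma A\to\mathbb B$. Any pair $(f,C')$ in the extension which satisfies these conditions has $f=g$, since $C'$ meets every $S_{\alpha,n,g(\alpha)(n)}$. As $g$ is surjective, no triple satisfies the conditions defining $X$. But a map $A\to X$ would give a $\kappa$-homomorphism $\Sigma X\to\mathbb B$, whose values on the generators name such a triple.
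\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:weak}]
The two categories belong to the stated classes by Proposition~\ref{prop:model}. Let $\cC$ be in the relevant class. Theorem~\ref{thm:chen} provides a $\kappa$-base $i:\Bor_\kappa\to\Cdet\to\cC$, and Theorem~\ref{thm:relative} extends it to a 1-cell $F$. Given another 1-cell $G$, Theorem~\ref{thm:chen} gives a unique natural transformation $\eta:i\to G_{\mathrm{det}}$ in $\Cdet$, and it is invertible. The Markov functor $\phi\mapsto\eta^{-1}G(\phi)\eta$ extends $i$, so it equals $F$. Thus $\eta$ is natural for all kernels, and is the unique 2-cell $F\to G$. This proves bi-initiality.

The last sentence of Theorem~\ref{thm:main} is Corollary~\ref{cor:ext} together with Theorem~\ref{thm:iter} for $\cB=\Cdet$. If there is a kernel $A\to X$ in $\BS$, then $A$ is empty or $X$ has a point, so there is a map $A\to X$. Hence $\BS^\circ_{\omega_1}=\BS_{\omega_1}$. For larger $\kappa$, use Proposition~\ref{prop:threshold}.
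\end{proof}

\begin{remark}\label{rem:strict}
The category $\BS_{\omega_2}^\circ$ is not extensive, since its kernel $1_A\otimes\lambda$ above does not factor through $X$ inside it. It is therefore a target for $\BS$ which is covered by Theorem~\ref{thm:weak} and not by the theorem of \cite{rischel}.
\end{remark}

\begin{remark}
The canonical functor $\BS\to\BS_\kappa$ is faithful. It preserves $M$, so it fixes the distributions $1\to2$. A kernel $\phi$ of $\BS$ is determined by the distributions $\chi_B\phi a$, for points $a$ and Borel sets $B$.
\end{remark}

\section{The universal property of $\BaS$}

Let $\BaM$ be the category of measurable spaces arising from the Baire $\sigma$-algebras of compact Hausdorff spaces, and $\BaS$ the corresponding category of Markov kernels. The former is closed under products of measurable spaces, and these are Kolmogorov products in the latter \cite{fl}. Countable coproducts in $\BaM$ are disjoint unions. To topologize a disjoint union of nonempty compact spaces $K_n$, take its one-point compactification and identify the new point with a point of $K_0$.

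We disprove the conjecture by finding a proper subcategory of $\BaS$ with all the required structure. In this section $2^J$ is an ordinary measurable space, and $J$ is any set.

\begin{definition}
A kernel $\phi:A\to X$ of $\BaS$ is \emph{tame} if there is a measurable map $g:A\times2^J\to X$ such that, for each $a\in A$, every measurable set containing $g(\{a\}\times2^J)$ has $\phi(a)$-measure one. We call $g$ a \emph{witness}.
\end{definition}

\begin{lemma}\label{lem:coupling}
A kernel $\phi:A\to\prod_{s\in S}X_s$ is tame if each marginal $\phi_s:A\to X_s$ is tame.
\end{lemma}

\begin{proof}
Choose witnesses $g_s:A\times2^{J_s}\to X_s$, and put $g(a,(t_s)_s)=(g_s(a,t_s))_s$. Fix $a$ and a measurable set $B$ containing the image of $g(a,-)$. There are a countable $S_0\subseteq S$, measurable maps $e_s:X_s\to2^\omega$ for $s\in S_0$, and a Borel set $B_0\subseteq(2^\omega)^{S_0}$ whose preimage is $B$.

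The map $e_sg_s(a,-)$ depends on countably many coordinates, so its image $H_s$ is analytic. Every Borel set containing $H_s$ has measure one under $e_s\phi_s(a)$. Analytic sets are universally measurable \cite[Theorem 21.10]{kechris}, so $H_s$ contains a Borel set $H'_s$ of measure one. Since the $t_s$ vary independently, $B_0\supseteq\prod_{s\in S_0}H_s\supseteq\prod_{s\in S_0}H'_s$. The last set has measure one under any joint distribution with these marginals. Hence $\phi(a)(B)=1$.
\end{proof}

\begin{proposition}\label{prop:tame}
The tame kernels form a coinflip Markov subcategory $\cT\subseteq\BaS$ containing $\BaM$. The inclusion $\BaM\to\cT$ preserves countable coproducts, pullbacks along coproduct inclusions, and all Kolmogorov products.
\end{proposition}

\begin{proof}
Measurable maps and the coinflip are tame. Let $g$ and $h$ witness $\phi:A\to X$ and $\psi:X\to Y$. Suppose a measurable $B\subseteq Y$ contains $h(g(a,t),t')$ for all $t,t'$. The measurable set $\{x:\psi(x)(B)=1\}$ then contains every $g(a,t)$, so it has $\phi(a)$-measure one. Hence $(a,t,t')\mapsto h(g(a,t),t')$ witnesses $\psi\phi$.

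Lemma~\ref{lem:coupling} now gives closure under tensor products, and preservation of Kolmogorov products. Countably many witnesses can be given a common index set $J$ and then copaired, so countable coproducts are preserved.

Let $j:P\to X$ be a pullback in $\BaM$ of $Y\to Y+Y'$ along $f:X\to Y+Y'$. Testing on points shows that $j$ is a bijection onto $U=f^{-1}(Y)$. If $U$ is empty, every cone of kernels has empty domain, and there is nothing to prove. Otherwise, consider the map $X\to X$ which fixes $U$ and sends its complement to one point of $U$. It factors as $jr$ for a measurable $r:X\to P$, and $rj=1$. Given a cone in $\cT$, its leg $\phi:A\to X$ is concentrated on $U$. So it factors uniquely through $j$, by the tame kernel $r\phi$. This is compatible with the other leg, because $Y\to Y+Y'$ is monic.
\end{proof}

\begin{proposition}\label{prop:wild}
There is a kernel in $\BaS$ which is not tame.
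\end{proposition}

\begin{proof}
Let $D$ have cardinality $\mathfrak c^+$, where $\mathfrak c=2^{\aleph_0}$. Let $K_n\subseteq2^D$ be the closed subspace of sets with at most $n$ elements. Its Baire $\sigma$-algebra is generated by the coordinates. Define $\phi:K_2\to K_1$ by
\[
\phi(s)=\tfrac12\sum_{d\in s}\delta_{\{d\}}+\bigl(1-\tfrac12|s|\bigr)\delta_\emptyset .
\]
The $\sigma$-algebra of $K_1$ is generated by the disjoint singletons $\{\{d\}\}$, and the probability of each is measurable in $s$. So $\phi$ is a kernel.

Suppose $g:K_2\times2^J\to K_1$ is a witness. The sets $B_d=\{(s,t):g(s,t)=\{d\}\}$ are measurable and pairwise disjoint. Each is determined by a countable set of coordinates $T_d\subseteq D\sqcup J$, which we may take to contain $d$. Since $\phi(\{d\})$ gives the point $\{d\}$ positive probability, there is $t_d\in2^J$ with $(\{d\},t_d)\in B_d$.

As $\mathfrak c^{\aleph_0}=\mathfrak c$, the $\Delta$-system lemma \cite[Theorem II.1.6]{kunen} gives a set $D'\subseteq D$ of cardinality $\mathfrak c^+$ and a countable $R$ with $T_d\cap T_e=R$ for all distinct $d,e\in D'$. There are at most $\mathfrak c$ functions $R\cap J\to2$. So we can choose distinct $d,e\in D'\setminus R$ such that $t_d$ and $t_e$ agree on $R\cap J$. Let $t$ agree with $t_d$ on $T_d\cap J$ and with $t_e$ on $T_e\cap J$.

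We have $e\notin T_d$, so $(\{d,e\},t)$ agrees with $(\{d\},t_d)$ on $T_d$, and lies in $B_d$. Likewise it lies in $B_e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:baire}]
Take the inclusion $\BaM\to\cT$ of Proposition~\ref{prop:tame}. An extension up to isomorphism can be conjugated to a strict extension $G:\BaS\to\cT$. By uniqueness in Theorem~\ref{thm:relative}, applied to the $\omega_1$-base $\Bor\to\BaS$, the functor $G$ fixes every kernel $1\to2$. For every kernel $\phi$, point $a$ and measurable set $B$, it follows that
\[
\chi_BG(\phi)a=G(\chi_B\phi a)=\chi_B\phi a .
\]
So $G(\phi)=\phi$ and every kernel is tame, contrary to Proposition~\ref{prop:wild}.
\end{proof}

The kernel of Proposition~\ref{prop:wild} becomes tame when composed with $K_1\subseteq2^D$, by Lemma~\ref{lem:coupling}. The conjecture thus lacks a hypothesis which detects that a kernel lands in a subspace cut out by uncountably many conditions. We now supply one.

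Let $\cM$ be a full subcategory of measurable spaces which contains $\Bor$ and is closed under finite products, and let $\mathsf{Stoch}_\cM$ be the category of kernels between its objects. Call a Markov functor $i$ from $\cM$ to a coinflip Markov category \emph{Borel-determined} if its restriction to $\Bor$ is an $\omega_1$-base and, for each $X\in\cM$, the canonical cone exhibits
\begin{equation}\label{eq:limit}
iX\cong\lim_{(X\to Y)\in X\downarrow\Bor}iY .
\end{equation}

\begin{theorem}\label{thm:repair}
The functor $\cM\to\mathsf{Stoch}_\cM$ is Borel-determined, and every Borel-determined functor $i:\cM\to\cC$ extends uniquely along it to a Markov functor. In particular this holds for $\BaM\to\BaS$.
\end{theorem}

\begin{proof}
Given a cone of kernels $\phi_f:A\to Y$, indexed by the maps $f:X\to Y$, put $\phi(a)(B)=\phi_{\chi_B}(a)(\{1\})$. Compatibility gives $\phi(a)(f^{-1}B')=\phi_f(a)(B')$. Every countable measurable partition of $X$ comes from a map to $\mathbb N$, so $\phi(a)$ is a probability measure. Thus $\phi$ is the unique factorization of the cone, which proves the first claim.

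Let $F_0:\BS\to\cC$ be the extension of $i|_\Bor$ from Theorem~\ref{thm:relative}. A kernel $\phi:A\to Y$ with $Y$ standard Borel factors as $\theta h$, where $h:A\to Z$ is a map to a standard Borel space and $\theta:Z\to Y$ is a kernel. For instance, take the map $\phi^\sharp$ into the space of probability measures on $Y$, followed by sampling. Put $F(\phi)=F_0(\theta)\,i(h)$. Since $\phi^\sharp=\theta^\sharp h$, this equals $F_0(\mathrm{samp})\,i(\phi^\sharp)$, and so does not depend on the factorization. It follows that $F(\theta'\phi)=F_0(\theta')F(\phi)$ for $\theta'$ in $\BS$, and that $F$ preserves tensor products of such kernels.

For a general $\phi:A\to X$, use \eqref{eq:limit} to define $F(\phi)$ by $i(f)F(\phi)=F(f\phi)$. These definitions extend $i$, and are forced on any extension. Given $\psi:X\to X'$ and a map $f$ from $X'$ to a standard Borel space, write $f\psi=\theta h$ as above. Then
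\[
i(f)F(\psi)F(\phi)=F_0(\theta)F(h\phi)=F(\theta h\phi)=i(f)F(\psi\phi),
\]
so $F$ is a functor. Every map from $X\times X'$ to a standard Borel space factors through a product $f\times f'$ of such maps. The morphisms $i(f\times f')$ are therefore jointly monic, and $F$ preserves all tensor products.
\end{proof}

\begin{corollary}
Let $\cM$ consist of all products of standard Borel spaces, such as $\mathbb R^{\mathbb R}$. A Markov functor from $\cM$ to a coinflip Markov category which preserves all Kolmogorov products, and finite coproducts of standard Borel spaces, extends uniquely to a Markov functor on $\mathsf{Stoch}_\cM$.
\end{corollary}

\begin{proof}
We check \eqref{eq:limit}, which is trivial for the empty space. A map from a nonempty product $X$ to a standard Borel space factors uniquely through every sufficiently large countable subproduct. So the limit can be computed over the countable subproducts. Since $i$ preserves Kolmogorov products, this is the limit over the finite subproducts, which is $iX$.
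\end{proof}

\section{Further work}

Theorem~\ref{thm:baire} leaves open how to describe the free coinflip Markov category on $\BaM$ under the preservation conditions originally conjectured. Every kernel it can produce is tame, but we do not know whether every tame kernel arises.

Our arguments also rely on discontinuous maps, such as the indicator of a countable dense set in Lemma~\ref{lem:swindle}. They therefore do not address the question in \cite[Section 7]{rischel} about categories of continuous maps. It would be useful to know which parts of Proposition~\ref{prop:null} and Theorem~\ref{thm:iter} must be taken as axioms in that setting.

\end{document}
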